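\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vpi}{\varpi}
\newcommand{\GK}{\mathrm{GK}}
\newcommand{\EGK}{\mathrm{EGK}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
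\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Local densities of pairs and the Gross-Keating invariant]
{On the local density of a pair of quadratic lattices and the Gross-Keating invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Cho proved that the local density of a single quadratic lattice over an unramified extension of $\ZZ_2$ is determined by Gross-Keating data. He asked for a similar result for the local density $\alpha(L,M)$ of an arbitrary pair.

We answer this question for all pairs over all finite extensions of $\ZZ_p$. The density is determined by three extended GK data over the base ring, or by one over a ramified cubic extension. Conversely, these data are determined by the densities of the pairs obtained by adding scaled hyperbolic planes to $L$ and $M$. For a single lattice, $\GK(L\oplus -L)$ and $\EGK(L\oplus-\vpi L)$ suffice, and Cho's theorem extends to every $p$-adic field once the truncation level $1$ is replaced by $\ord(2)$.
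\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross and Keating \cite{GK} attached a triple of integers to a ternary quadratic form over $\ZZ_p$ and used it to compute intersection numbers of modular correspondences. Ikeda and Katsurada \cite{IK1} studied this invariant $\GK(L)$ in every rank and over every $p$-adic field. They also refined it, by a sequence of signs, to the extended GK datum $\EGK(L)$.

Let $F$ be a finite extension of $\QQ_p$ with ring of integers $\fo$ and prime element $\vpi$, and put $e=\ord(2)$. Let $\alpha(L,M)$ be the local density of representations of a quadratic $\fo$-lattice $L$ by another one $M$. It has been related to Gross-Keating data in two situations.
\begin{enumerate}
\item If $M$ is a sum of copies of the plane $xy$, then $\alpha(L,M)$ is a value of the Siegel series of $L$. This series is determined by $\EGK(L)$, by \cite{IK2}.
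\item If $L=M$ and $F/\QQ_2$ is unramified, then $\alpha(L,L)$ is determined by $\GK(L\oplus -L)$ and the truncated data $\EGK(L\cap 2^iL^\sharp)^{\le1}$, by \cite[Theorem 1.2]{Cho}. In the appendix to that paper, Ikeda and Katsurada show that this can fail when $F/\QQ_2$ is ramified.
\end{enumerate}
Cho proposed the following common generalization.

\begin{problem}[{\cite[Problem 1.1]{Cho}}]\label{prob}
Assign to every pair $(L,M)$ a family of quadratic lattices whose multiset of extended GK data determines $\alpha(L,M)$.
\end{problem}

Formulas in terms of other invariants are known in many cases. For $\alpha(L,L)$ see Gan and Yu \cite{GY} when $p$ is odd, and Cho \cite{Cho1} when $F/\QQ_2$ is unramified. Very recently Cho, Lee and Lee \cite{CLL} found a closed formula for $\alpha(L,L)$ over every dyadic field, in terms of O'Meara's invariants of a Jordan splitting. For pairs see Yang \cite{Yang} when $L$ has small rank, and Sato and Hironaka \cite{SH} over $\ZZ_p$ with $p$ odd.

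We solve Problem \ref{prob} with no restriction on the field or on the pair. We also determine exactly how much information our data contain. Let $K=F(\pi)$ with $\pi^3=\vpi$, and put $L_K=L\otimes_\fo\fo_K$. Let $H_k$ be the binary lattice with form $\vpi^kxy$. A \emph{hyperbolic lattice} is a finite, possibly empty, orthogonal sum of planes $H_k$ with various $k\ge0$.

\begin{theorem}\label{main}
Let $F$ be any finite extension of $\QQ_p$. For a pair $(L,M)$ of quadratic $\fo$-lattices, each of the following determines the other two:
\begin{enumerate}
\item the single datum $\EGK(M_K\oplus-\pi L_K)$, computed over $\fo_K$;
\item the multiset $\{\EGK(M\oplus -L),\ \EGK(M\oplus -L_{\ev}),\ \EGK(M\oplus-\vpi L)\}$;
\item the function $(X,Y)\mapsto\alpha(L\oplus X,M\oplus Y)$ on pairs of hyperbolic lattices.
\end{enumerate}
In particular, each of (1) and (2) determines $\alpha(L,M)$. The middle datum in (2) can be omitted if $p$ is odd. If $p=2$, then for every $F$ the two outer data fail to determine $\alpha(L,M)$.

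Here $-\vpi L$ is the sublattice $\vpi L$ with the negative of the form, and similarly for $-\pi L_K$. The lattice $L_\ev$ lies between $\vpi L$ and $L$. Its construction (Definition \ref{def:LS}) involves a choice, which does not affect the datum.
\end{theorem}

The dependence is explicit: $\alpha(L,M)$ is the value, at the order $q$ of the residue field, of an integral Laurent polynomial which depends only on the datum and not on $F$ (Theorem \ref{formula} and Proposition \ref{edge}). For a single lattice we obtain the following.

\begin{theorem}\label{single}
Let $F$ be any finite extension of $\QQ_p$. Then $\alpha(L,L)$ is determined by $\GK(L\oplus -L)$ together with either one of the following:
\begin{enumerate}
\item the datum $\EGK(L\oplus-\vpi L)$;
\item the truncated data $\EGK(L\cap\vpi^iL^\sharp)^{\le e}$ for $i\in\ZZ$, where $L\cap\vpi^iL^\sharp$ carries the form $\vpi^{-i}Q$.
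\end{enumerate}
For every $F$, the statement becomes false if $e$ is replaced by $e-1$ in (2).
\end{theorem}

Section \ref{sec:not} fixes notation and rewrites the extended GK datum as a sequence of quadratic spaces over the residue field. In Section \ref{sec:formula} we compute $\alpha(L,M)$ from such spaces, by viewing a representation as its graph in $M\oplus -L$. In Section \ref{sec:ref} we translate the result into extended GK data and prove both theorems.

\begin{remark}
Several ingredients come from earlier work. The use of $L\oplus -L$ and of truncated data is due to Cho \cite{Cho}, and the spaces $\bar V_i$ of Section \ref{ss:trunc} are those of \cite{Cho1,Cho2,CLL}. Our weights are additive norms in the sense of Goldman and Iwahori \cite{GI}, compatible with the form as in Bruhat and Tits \cite{BT}. The recursion \eqref{rec} is a version of Watson's transformation \cite{Wat}, and Proposition \ref{dict} is a filtered counterpart of the theory of reduced forms in \cite{IK1}. None of the density formulas cited above is used in our proofs.
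\end{remark}

\section{Notation and definitions}\label{sec:not}

\subsection{Notation}
\begin{itemize}
\item We write $\fp=\vpi\fo$, $\kappa=\fo/\fp$ and $q=\#\kappa$, and normalize $\ord(\vpi)=1$.
\item The polar form of a quadratic form $Q$ is $(x,y)=Q(x+y)-Q(x)-Q(y)$.
\item A \emph{quadratic lattice} is a free $\fo$-module $L$ of finite rank with a form $Q:L\to\fo$ which is non-degenerate over $F$. We put $L^\sharp=\{x\in L\otimes F\mid (x,L)\subset2\fo\}$.
\item For quadratic lattices and spaces, $\oplus$ is the orthogonal sum. Diagonal forms are written $\langle x_1,\dots,x_n\rangle$.
\item Let $W$ be a quadratic space over $\kappa$. Put $\rad W=\{x\mid Q(x)=0,\ (x,W)=0\}$. We call $W$ \emph{nonsingular} if $\rad W=0$. A subspace is \emph{isotropic} if $Q$ vanishes identically on it. The hyperbolic plane over $\kappa$ is denoted by $\HH$.
\end{itemize}

We use the following standard facts, which hold in every characteristic.
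\begin{enumerate}
\item[(F1)] $W$ is the orthogonal sum of $\HH^\iota$, an anisotropic space of dimension $v\le2$, and a radical of dimension $c$. We call the invariant $(\iota,v,c)$ the \emph{type} of $W$.
\item[(F2)] If $Z\subset W$ is isotropic and the map $W\to Z^*$ given by the polar form is onto, then $W\cong\HH^{\dim Z}\oplus Z^\perp/Z$. The map is onto whenever $Z$ lies in a nonsingular subspace of $W$.
\item[(F3)] The number of isotropic subspaces of dimension $j$ in a space of type $(\iota,v,c)$ is
\[
S_j(\iota,v,c)=\sum_i q^{i(c-j+i)}\binom{c}{j-i}_q\binom{\iota}{i}_q\prod_{l=1}^i(q^{\iota+v-l}+1).
\]
\item[(F4)] The orthogonal sum of two nonsingular spaces is nonsingular if $q$ is odd or if one of them has even dimension.
\end{enumerate}

\subsection{The Gross-Keating invariant and the extended GK datum}
We follow \cite{IK1}. Let $N$ be a quadratic lattice of rank $m$. Consider bases $(e_i)$ of $N$ and integers $0\le\ell_1\le\dots\le\ell_m$ such that
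\begin{equation}\label{gk}
\ord Q(e_i)\ge\ell_i,\qquad 2\ord(e_i,e_j)\ge\ell_i+\ell_j\qquad\text{for all }i,j.
\end{equation}
The lexicographically largest sequence $(\ell_i)$ that occurs is $\GK(N)$. A basis for which it occurs is called \emph{optimal}.

\begin{definition}\label{def:egk}
Let $m_1<\dots<m_r$ be the distinct entries of $\GK(N)$. Let $V_s$ be the $F$-span of the vectors $e_i$ of an optimal basis with $\ell_i\le m_s$. If $\dim V_s$ is odd, put $\zeta_s=1$ when the anisotropic kernel of $V_s$ is a line, and $\zeta_s=-1$ otherwise. If $\dim V_s=2j$, put $\zeta_s=1,-1,0$ according as $F(\sqrt{(-1)^j\det V_s})/F$ is trivial, unramified quadratic, or ramified. Then $\EGK(N)$ consists of the $m_s$, their multiplicities, and the $\zeta_s$. The truncation $\EGK(N)^{\le k}$ retains only the indices $s$ with $m_s\le k$.
\end{definition}

\subsection{Weights and residue spaces}
Let $V$ be a quadratic space over $F$. Suppose that a basis $(e_i)$ of $V$ and integers $\ell_i$, in any order, satisfy \eqref{gk}. We call the function
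\[
w\Big(\sum x_ie_i\Big)=\min_i\,(2\ord x_i+\ell_i)
\]
a \emph{weight} on $V$. For all $x,y\in V$ we have
\begin{equation}\label{ineq}
\ord Q(x)\ge w(x),\qquad 2\ord(x,y)\ge w(x)+w(y).
\end{equation}
For a submodule $U\subset V$ put $U^{(k)}=\{x\in U\mid w(x)\ge k\}$ and $\gr_kU=U^{(k)}/U^{(k+1)}$. The form $\vpi^{-k}Q$ makes $\gr_kU$ a quadratic space over $\kappa$. We identify $\gr_kV$ with $\gr_{k+2}V$ by multiplication by $\vpi$. Then every $\gr_kU$ is a subspace of
\[
G=\gr_0V\oplus\gr_1V,
\]
and $\gr_{k-2}U=\gr_k(\vpi U)\subset\gr_kU$. The \emph{leading term} $\bar x\in G$ of $x\ne0$ is its class in $\gr_{w(x)}V$. The two inequalities \eqref{ineq} are strict exactly when $Q(\bar x)=0$, respectively $(\bar x,\bar y)=0$. A family of vectors is \emph{adapted} if its leading terms are linearly independent.

\begin{lemma}\label{adapted}
Let $U\subset V$ be a finitely generated submodule.
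\begin{enumerate}
\item If $(z_i)$ is adapted, then $w(\sum x_iz_i)=\min(2\ord x_i+w(z_i))$. If moreover the $z_i$ span $U$, then the $\bar z_i$ with $w(z_i)\in\{k,k-2,\dots\}$ form a basis of $\gr_kU$.
\item For each $k$, lift a basis of $\gr_kU/\gr_{k-2}U$ to $U^{(k)}$. Together these lifts form an adapted basis of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the leading terms of the summands of least weight cannot cancel. In (2), the lifts are adapted and span a module $U_0$ with $\gr_kU_0=\gr_kU$ for all $k$. Hence $U=U_0+U^{(k)}$ for all $k$. Since $U^{(k)}\subset\vpi U$ for large $k$, Nakayama's lemma gives $U=U_0$.
\end{proof}

\begin{proposition}\label{dict}
Let $N$ be a quadratic lattice.
\begin{enumerate}
\item There is a unique weight on $N\otimes F$ for which every $\gr_kN$ is nonsingular. It is the weight defined by $\GK(N)$ and any optimal basis.
\end{enumerate}
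We call it the \emph{canonical weight} of $N$. For this weight we write $W_k(N)=\gr_kN$, and we denote the dimension and type of this space by $d_k(N)$ and $(\iota_k(N),v_k(N),0)$.
\begin{enumerate}
\item[(2)] The multiplicity of $k$ in $\GK(N)$ is $d_k(N)-d_{k-2}(N)$.
\item[(3)] $\EGK(N)^{\le k}$ and the types of the spaces $W_j(N)$, $j\le k$, determine each other.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\gr_kN$ is nonsingular, then
\begin{equation}\label{rec}
N^{(k+1)}=\{x\in N^{(k)}\mid Q(x)\in\fp^{k+1},\ (x,N^{(k)})\subset\fp^{k+1}\}.
\end{equation}
Since $N^{(k)}=N$ for $k\ll0$, this proves uniqueness.

Now let $w$ be the weight of an optimal basis, and suppose that $k$ is minimal with $\rad(\gr_kN)\ne0$. A nonzero vector of this radical does not lie in the nonsingular space $\gr_{k-2}N$. By Lemma \ref{adapted} it is the leading term of a member $x$ of an adapted basis of $N$, and the weights of this basis are the entries of $\GK(N)$. We have $\ord Q(x)\ge k+1$. For a basis vector $y$ we have $2\ord(x,y)\ge k+1+w(y)$ if $w(y)\le k$, and $\ord(x,y)\ge k+1$ if $w(y)>k$. So \eqref{gk} still holds if we assign $k+1$ to $x$ and to all basis vectors of weight $>k$, and keep the other values. After reordering, the new sequence is lexicographically larger than $\GK(N)$. This contradiction proves (1), and (2) follows from Lemma \ref{adapted}.

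For (3), put $\chi_k=1-v_k(N)$. We claim that for $k=m_s$,
\begin{equation}\label{zeta}
\zeta_s=\begin{cases}\chi_k\chi_{k-1}&\text{if $\dim V_s$ is even},\\ \chi_k+\chi_{k-1}&\text{if $\dim V_s$ is odd}.\end{cases}
\end{equation}
The two graded pieces of $V_s$ are $W_k(N)$ and $W_{k-1}(N)$. Suppose that one of them contains a hyperbolic pair $\bar x,\bar y$, with lifts $x,y\in V_s$ of equal weight. By Hensel's lemma $Fx+Fy$ is a hyperbolic plane. If $\bar z$ is orthogonal to $\bar x$ and $\bar y$, then the orthogonal projection of $z$ to this plane has larger weight than $z$, by the strict form of \eqref{ineq}. So the graded space of the orthogonal complement of the plane is the orthogonal complement of $\bar x,\bar y$. Passing to the complement changes neither side of \eqref{zeta}.

We may therefore assume that both graded pieces are anisotropic. Then $\ord Q(z)=w(z)$ for all $z$, so the space is anisotropic over $F$. In dimensions $0,1,3,4$ both sides of \eqref{zeta} equal $1,1,-1,1$ respectively. In dimension $2$ the form is a multiple of the norm form of a quadratic field. This field is ramified exactly when $\ord Q$ takes both parities, that is, when both graded pieces are lines. This proves \eqref{zeta}.

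Thus the types determine the datum. Conversely, (2) gives the dimensions, and we recover $\chi_k$ by induction on $k$. If $k$ is not an entry of $\GK(N)$, then $\chi_k=\chi_{k-2}$. If $d_k(N)$ is odd, then $\chi_k=0$. If $k=m_s$ and $d_k(N)$ is even, then $\chi_k$ is $\zeta_s\chi_{k-1}$ or $\zeta_s$ according as $d_{k-1}(N)$ is even or odd.
\end{proof}

Applying the uniqueness statement to the minimum of two canonical weights, we get
\begin{equation}\label{sum}
W_k(N_1\oplus N_2)=W_k(N_1)\oplus W_k(N_2)\quad\text{if the right side is nonsingular for all $k$.}
\end{equation}

\subsection{The local density}
Let $L,M$ be quadratic lattices of ranks $n,m\ge1$. Let $\Gamma_L,\Gamma_M$ be their Gram matrices for the bilinear form $\frac12(x,y)$. Let $\mathcal H_n$ be the module of half-integral symmetric matrices of size $n$, and write $\Gamma[x]={}^tx\Gamma x$. As in \cite{IK2,Cho}, we define
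\[
\alpha(L,M)=\lim_{h\to\infty}q^{hn(n+1)/2}\vol\{x\in\mathrm M_{m,n}(\fo)\mid\Gamma_M[x]-\Gamma_L\in\fp^h\mathcal H_n\},
\]
where $\mathrm M_{m,n}(\fo)$ has volume $1$. We allow $m<n$, in which case $\alpha(L,M)=0$. The density of a single lattice is $\beta(L)=\frac12\alpha(L,L)$.

\section{The local density formula of a pair of quadratic lattices}\label{sec:formula}

\subsection{Invariants of a pair}\label{ss:inv}
Put
\[
N=M\oplus -L,\qquad N'=M\oplus-\vpi L.
\]
We use the canonical weight $w$ of $N$ for both lattices. Put $W_k=\gr_kN$ and $W_k'=\gr_kN'$, so that
\[
W_{k-2}\subset W_k'\subset W_k.
\]
Let $(\iota_k,v_k,0)$ and $(\iota_k',v_k',c_k)$ be the types of $W_k$ and $W_k'$. Put
\[
d_k=\dim W_k,\quad\lambda_k=\dim W_k/W_k',\quad a_k=\dim(W_k'/W_{k-2})-c_k,\quad b_k=\lambda_k-c_k.
\]
All these numbers vanish for $k<0$, and all are determined by
\[
\cI(L,M)=(a_k,b_k,c_k,v_k,v_k')_{k\ge0}.
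\]
Let $\cF^k$ be the image of $N^{(k)}$ in $N/N'=L/\vpi L$. Then $\cF^k/\cF^{k+1}=W_k/W_k'$, so $\sum\lambda_k=n$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item We have $c_0=0$. If $p$ is odd, then $c_k=0$ for all $k$.
\item Adding $H_k$ to $M$ raises $a_k$ by $2$, and adding $H_k$ to $L$ raises $b_k$ by $2$. The other entries of $\cI(L,M)$ do not change.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $W_0$ is the quotient of $N/\vpi N$ by its radical, which contains the radical of $M/\vpi M$. So the image $W_0'$ of $M/\vpi M$ is nonsingular. If $p$ is odd, then (F4) and \eqref{sum} give $W_k'=W_k(M)\oplus W_{k-2}(-L)$, which is nonsingular. The space $W_j(H_k)$ is $\HH$ for $j\in\{k,k+2,\dots\}$ and is zero otherwise, so (2) also follows from (F4) and \eqref{sum}.
\end{proof}

\subsection{A lifting lemma}
For $z=(z_1,\dots,z_r)\in N^r$, let $\Phi(z)$ be the family indexed by $i\le j$ with entries $Q(z_i)$ for $i=j$ and $(z_i,z_j)$ for $i<j$.

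\begin{lemma}\label{lift}
Let $z_1,\dots,z_r\in N$ have weights $k_1\le\dots\le k_r$. Assume that their leading terms form a basis of an isotropic subspace of $G$.
\begin{enumerate}
\item For $k\ge k_r-1$, the map $N^{(k)}\to\prod_i\fp^{\lceil(k_i+k)/2\rceil}$, $u\mapsto((z_i,u))_i$, is onto.
\item If the $z_i'$ are independent and uniformly distributed in $z_i+\vpi N^{(k_i-1)}$, then $\Phi(z')$ is uniformly distributed in $\prod_{i\le j}\fp^{\lfloor(k_i+k_j)/2\rfloor+1}$. In particular, $\Phi(z')=0$ for some choice of the $z_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Nakayama's lemma we may reduce the target modulo $\vpi$. The $\bar z_i$ with $k_i\equiv k\pmod 2$ lie in $W_k$, so by (F2) the module $N^{(k)}$ maps onto the corresponding coordinates. The submodule $N^{(k+1)}$ maps to zero in these coordinates. It maps onto the remaining ones, because the remaining $\bar z_i$ lie in $W_{k+1}$.

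(2) Note that $z_i'$ has the same leading term as $z_i$. Fix $z_1',\dots,z_{j-1}'$ and put $k=k_j$. By (1), applied with $k-1$, the vector $((z_i',z_j'))_{i<j}$ is uniformly distributed in $\prod_{i<j}\fp^{\lfloor(k_i+k)/2\rfloor+1}$. By (1) again, there is $u\in N^{(k)}$ with $(z_i',u)=0$ for $i<j$ and $(z_j,u)=\vpi^k$. For any $z\in z_j+\vpi N^{(k-1)}$ we have $\ord(z,u)=k$. Hence the map
\[
\fp\to\fp^{k+1},\qquad t\mapsto Q(z+tu)=Q(z)+t(z,u)+t^2Q(u),
\]
raises the order of every difference by exactly $k$. It therefore carries the uniform distribution to the uniform distribution. Translation by $tu$ preserves the distribution of $z_j'$ and the values $(z_i',z_j')$. So $Q(z_j')$ is uniform in $\fp^{k+1}$ and independent of these values. Induction on $j$ proves the first assertion. The second holds because the image of $\Phi$ is compact and dense.
\end{proof}

\subsection{The formula}
Let $\mu=(\mu_k)_{k\ge0}$ be a sequence of non-negative integers with sum $n$. Put
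\[
u_k=\mu_k+\mu_{k-2}+\cdots,\qquad n_k=\sum_{j\ge k}\mu_j,\qquad s_k=\sum_{j\le k}(\mu_j-\lambda_j)=\dim\cF^{k+1}-n_{k+1}.
\]
We call $\mu$ \emph{admissible} if $u_k\le\iota_k$ and $s_k\ge0$ for all $k$. The second condition alone leaves only finitely many $\mu$. For admissible $\mu$ put
\begin{equation}\label{T}
T_k(\mu)=\sum_{j=0}^{\mu_k}(-1)^jq^{\binom j2-js_k}\,S_j(\iota_k'-u_{k-2},v_k',c_k)\,S_{\mu_k-j}(\iota_k-u_{k-2}-j,v_k,0).
\end{equation}

This number has the following meaning. Let $U\subset W_{k-2}$ be any isotropic subspace of dimension $u_{k-2}$, and put
\[
\WW=(W_k\cap U^\perp)/U,\qquad\WW'=(W_k'\cap U^\perp)/U.
\]
By (F2) these spaces have types $(\iota_k-u_{k-2},v_k,0)$ and $(\iota_k'-u_{k-2},v_k',c_k)$, and $\WW/\WW'=W_k/W_k'$. The probability that a random linear map $\kappa^\nu\to\kappa^s$ is injective is
\[
\phi(\nu,s)=\prod_{i=0}^{\nu-1}(1-q^{i-s})=\sum_j(-1)^jq^{\binom j2-js}\binom\nu j_q.
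\]
Let $Z$ run over the isotropic subspaces of $\WW$ of dimension $\mu_k$. Counting the pairs $(Z_1,Z)$ with $Z_1\subset Z\cap\WW'$ of dimension $j$, by choosing $Z_1$ first, we obtain
\begin{equation}\label{Tgeom}
T_k(\mu)=\sum_Z\phi(\dim(Z\cap\WW'),s_k).
\end{equation}

\begin{theorem}\label{formula}
We have
\[
\alpha(L,M)=\sum_{\mu\text{ admissible}}\ \prod_{k\ge0}q^{\binom{n_{k+1}+1}2-\binom{\mu_k}2-n_k(d_k-2u_k)}\,T_k(\mu).
\]
In particular, $\alpha(L,M)$ is the value at $q$ of an integral Laurent polynomial which depends only on $\cI(L,M)$.
\end{theorem}

\begin{proof}
Give $N$ volume $1$, and put $\gamma_r=\vol\GL_r(\fo)=q^{-r^2}\#\GL_r(\kappa)$.

\emph{Step 1: graphs.} Let $\Sigma_h$ be the set of $z\in N^n$ such that $\Phi(z)\equiv0\pmod{\fp^h}$ and the $z_i$ map to a basis of $N/N'$. Such a $z$ is a pair $(x,g)\in\mathrm M_{m,n}(\fo)\times\GL_n(\fo)$ with $\Gamma_M[x]-\Gamma_L[g]\in\fp^h\mathcal H_n$. The substitution $x\mapsto xg$ gives
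\[
\gamma_n\,\alpha(L,M)=\lim_h q^{hn(n+1)/2}\vol\Sigma_h.
\]

\emph{Step 2: adapted bases.} Let $\mu$ be any sequence with sum $n$, and let $k_1\le\dots\le k_n$ be the list in which each $k$ occurs $\mu_k$ times. Let $\Sigma_{h,\mu}^0$ consist of the adapted $z\in\Sigma_h$ with $w(z_i)=k_i$, and put $\Sigma_{h,\mu}=\Sigma_{h,\mu}^0\GL_n(\fo)$. By Lemma \ref{adapted}, applied to $\sum\fo z_i$, the sets $\Sigma_{h,\mu}$ partition $\Sigma_h$. If $\Sigma^0_{h,\mu}$ is not empty, then $s_k\ge0$ for all $k$, because the $z_i$ of weight $>k$ have independent images in $\cF^{k+1}$.

For $z\in\Sigma_{h,\mu}^0$ and $g\in\GL_n(\fo)$, Lemma \ref{adapted} shows that $zg\in\Sigma_{h,\mu}^0$ if and only if $2\ord g_{ij}\ge k_j-k_i$ for all $i,j$. Such matrices are block triangular modulo $\fp$ with invertible diagonal blocks. They form a set of volume
\[
\gamma_\mu=q^{-\sum_{i<j}\lceil(k_j-k_i)/2\rceil}\prod_k\gamma_{\mu_k}.
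\]
Computing the volume of $\{(z,g)\mid zg\in\Sigma^0_{h,\mu}\}$ in two ways gives $\gamma_\mu\vol\Sigma_{h,\mu}=\gamma_n\vol\Sigma_{h,\mu}^0$.

Choose the $z_i\in N^{(k_i)}$ independently and uniformly. Let $p_\mu$ be the probability that both of the following hold:
\begin{enumerate}
\item[(I)] the classes of the $z_i$ in the $W_{k_i}$ form a basis of an isotropic subspace of $G$;
\item[(II)] the images of the $z_i$ in $N/N'$ are linearly independent.
\end{enumerate}
Both conditions depend only on the cosets $z_i+\vpi N^{(k_i-1)}$. For large $h$, the set $\Sigma_{h,\mu}^0$ is defined in $\prod N^{(k_i)}$ by (I), (II) and $\Phi(z)\equiv0\pmod{\fp^h}$. Lemma \ref{lift}(2) now yields
\begin{equation}\label{mid}
\alpha(L,M)=\sum_\mu\frac{p_\mu}{\gamma_\mu}\,q^{\sum_{i\le j}(\lfloor(k_i+k_j)/2\rfloor+1)}\prod_i\vol N^{(k_i)}.
\end{equation}
Condition (I) forces $u_k\le\iota_k$, so only admissible $\mu$ contribute.

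\emph{Step 3: the probability $p_\mu$.} Call $k_i$ the level of $z_i$. First fix the classes of all $z_i$ in the $W_{k_i}$. Then the images of the $z_i$ in $N/N'$ are independent and uniform in prescribed cosets of the $\cF^{k_i+1}$. Let $\nu_k$ be the dimension of the kernel of the map $\kappa^{\mu_k}\to W_k/W_k'$ defined by the classes of level $k$.

We test (II) from the highest level downwards. If the images of level $>k$ are linearly independent, they span a subspace $E$ of codimension $s_k$ in $\cF^{k+1}$. The vectors of level $k$ define a map $\kappa^{\mu_k}\to\cF^k/E$. It is injective if and only if its restriction to the above kernel is injective. This restriction is a uniformly distributed linear map to $\cF^{k+1}/E$. So the conditional probability of (II) is $\prod_k\phi(\nu_k,s_k)$.

Next we choose the classes, from the lowest level upwards. Suppose that those of level $<k$ satisfy (I), and let $U\subset W_{k-2}$ be spanned by those of levels $k-2,k-4,\dots$. Condition (I) persists at level $k$ exactly when the new classes lie in $U^\perp$ and map to a basis of an isotropic subspace $Z\subset\WW$. In that case $\nu_k=\dim(Z\cap\WW')$. Each $Z$ occurs with probability
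\[
\#\GL_{\mu_k}(\kappa)\,q^{\mu_k(u_{k-2}-d_k)}=\gamma_{\mu_k}q^{\mu_k(u_k-d_k)}.
\]
The sum \eqref{Tgeom} does not depend on $U$, and therefore
\[
p_\mu=\prod_k\gamma_{\mu_k}q^{\mu_k(u_k-d_k)}T_k(\mu).
\]

\emph{Step 4: the exponent.} We substitute this in \eqref{mid}. We use $\vol N^{(k)}=q^{-\sum_{l<k}d_l}$ and $\lfloor(k_i+k_j)/2\rfloor+\lceil(k_j-k_i)/2\rceil=k_j$. The term of $\mu$ becomes $\prod_kT_k(\mu)$ times $q$ to the power
\[
\sum_{j=1}^nj(k_j+1)+\sum_{k\ge0}(\mu_ku_k-n_kd_k)=\sum_{k\ge0}\Big(nn_k-\binom{n_k}2+\mu_ku_k-n_kd_k\Big).
\]
Since $n=u_k+u_{k-1}+n_{k+1}$ and $n_k=\mu_k+n_{k+1}$, the $k$-th summand on the right equals the exponent in the theorem plus $n_ku_{k-1}-n_{k+1}u_k$. These extra terms telescope to $0$.
\end{proof}

\subsection{Tight pairs}
For certain pairs the formula reduces to a single product. Put
\[
\omega(\iota,v)=\prod_{i=1}^\iota(1-q^{-i})\prod_{i=0}^{\iota+v-1}(1+q^{-i}).
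\]
For odd $q$, the orthogonal group of a space $C$ of type $(\iota,v,0)$ has order $q^{\binom{\dim C}2}\omega(\iota,v)$.

\begin{lemma}\label{compl}
Let $q$ be arbitrary. Let $\WW$ be a space of type $(\lambda,v,0)$, and let $\WW'$ be a subspace of codimension $\lambda$ and type $(\iota',v',c)$. The number of isotropic subspaces complementary to $\WW'$ in $\WW$ is
\[
q^{\binom\lambda2+\lambda v}\,\omega(\iota',v')/\omega(0,v).
\]
\end{lemma}

\begin{proof}
Put $R=\rad\WW'$ and $b=\lambda-c$. Write $\WW'=R\oplus C$, so that $\dim C=b+v$. Since $\WW'\subset R^\perp$, we have $b\ge0$. If $b=0$, then $\WW'=R^\perp$ and $v'=v$.

By the argument leading to \eqref{Tgeom}, the number we want is
\[
\sum_j(-1)^jq^{\binom j2}S_j(\iota',v',c)\,S_{\lambda-j}(\lambda-j,v,0).
\]
This is a polynomial in $q$. Moreover the same two types occur for a space and a subspace over every finite field of odd order. Indeed, it suffices to embed a space of type $(\iota',v',0)$ in one of type $(b,v,0)$. For $b=0$ the types are equal. For $b>0$ we use that a non-degenerate space over such a field embeds in every non-degenerate space of larger dimension. So it is enough to prove the formula for odd $q$.

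Write $\WW=(R+R')\oplus C\oplus D$, where $R'$ is isotropic and dual to $R$, and $\dim D=b$. The space $C\oplus D$ has type $(b,v,0)$. By Witt cancellation $C\cong -D\oplus C_0$ with $C_0$ of type $(0,v,0)$. A complement of $\WW'$ is the graph of a linear map $(f,g):R'+D\to C\times R$. It is isotropic if and only if
\[
Q(y)+Q(f(x+y))+(x,g(x+y))=0\qquad(x\in R',\ y\in D).
\]
Thus $f|_D$ is an isometric embedding of $-D$ in $C$. By Witt's theorem there are $\#\mathrm O(C)/\#\mathrm O(C_0)$ of these. The map $f|_{R'}$ is arbitrary, $g|_D$ is then determined, and there are $q^{\binom c2}$ choices for $g|_{R'}$. The result follows from
\[
\binom{b+v}2-\binom v2+c(b+v)+\binom c2=\binom\lambda2+\lambda v.\qedhere
\]
\end{proof}

\begin{definition}
Put $\sigma_k=\iota_k+\iota_{k-1}-\sum_{j\le k}\lambda_j$ and $r_k=\iota_k'-\iota_{k-2}$. The pair $(L,M)$ is \emph{tight} if $\sigma_k=0$ for all $k$. Equivalently, $\lambda_k=\iota_k-\iota_{k-2}$ for all $k$.
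\end{definition}

\begin{proposition}\label{tight}
\begin{enumerate}
\item We have $\alpha(L,M)>0$ if and only if $\sigma_k\ge0$ for all $k$.
\item If $(L,M)$ is tight, then $2r_k+v_k'=b_k+v_k$ and
\[
\alpha(L,M)=\prod_{k\ge0}q^{\binom{n_{k+1}+1}2-v_kn_{k+1}}\,\frac{\omega(r_k,v_k')}{\omega(0,v_k)},\qquad\text{where }n_k=\sum_{j\ge k}\lambda_j.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For admissible $\mu$ we have $0\le s_k=u_k+u_{k-1}-\sum_{j\le k}\lambda_j\le\sigma_k$. This gives the necessity in (1). It also shows that for a tight pair the only admissible sequence is $\mu=(\lambda_k)$, for which $u_k=\iota_k$ and $s_k=0$. Then $\WW$ has type $(\lambda_k,v_k,0)$, and $\WW'$ has codimension $\lambda_k$ and type $(r_k,v_k',c_k)$. Comparing dimensions gives $2r_k+v_k'=b_k+v_k$. By \eqref{Tgeom}, $T_k(\mu)$ is the number computed in Lemma \ref{compl}, and (2) follows.

Now assume that all $\sigma_k\ge0$. Define $\mu$ by $\sum_{j\le k}\mu_j=\min(n,\iota_k+\iota_{k-1})$. Then $\mu_k\le\iota_k-\iota_{k-2}$ and $s_k\ge0$, so $\mu$ is admissible. Also $s_k=s_{k-1}+\mu_k-\lambda_k\ge\mu_k-\lambda_k$. Choose a subspace of $\WW$ of codimension $\iota_k-u_{k-2}$ which contains $\WW'$ or is contained in it. By Lemma \ref{compl} it has an isotropic complement $Z_0$. The map $Z_0\to\WW/\WW'$ is injective or surjective. So $Z_0$ contains a subspace $Z$ of dimension $\mu_k$ with $\dim(Z\cap\WW')=\max(0,\mu_k-\lambda_k)\le s_k$. By \eqref{Tgeom} we get $T_k(\mu)>0$ for all $k$, and no term of Theorem \ref{formula} is negative.
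\end{proof}

Part (1) is a criterion for $M$ to represent $L$. Criteria in terms of other invariants are due to O'Meara \cite{OM} and, over general dyadic fields, to Beli \cite{Beli}.

\section{Reformulation in terms of extended GK data}\label{sec:ref}

\subsection{Description of $\cI(L,M)$ by extended GK data}
For a quadratic lattice $\Lambda$ with $\GK(\Lambda)=(\ell_i)$, put $P(\Lambda)=\sum_it^{\ell_i}\in\ZZ[t]$. By Proposition \ref{dict}, to know $\EGK(\Lambda)$ is to know $P(\Lambda)$ and all $v_k(\Lambda)$. For $N$ we have
\begin{equation}\label{PN}
P(N)=\sum_kt^k(a_k+2c_k+b_k),\qquad v_k(N)=v_k.
\end{equation}
The definitions of $W'_k,a_k,b_k,c_k,v_k'$ make sense for any lattice $N'$ between $\vpi N$ and $N$. We need the next result in this generality.

\begin{proposition}\label{edge}
Let $\vpi N\subset N'\subset N$. Let $r\in\{1,3\}$, and let $\fo'$ be the ring of integers of $F(\pi)$, where $\pi^r=\vpi$. Consider the quadratic $\fo'$-lattice $\tilde N=\fo'N'+\pi\fo'N$, which is $N'$ when $r=1$. Then
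\[
P(\tilde N)=\sum_kt^{rk}(a_k+2c_kt+b_kt^2),\qquad v_{rk}(\tilde N)=v_k'.
\]
If $r=3$, then also $v_{3k+2}(\tilde N)=v_k$.
\end{proposition}

\begin{proof}
We first construct a basis. Put $R_k=\rad W_k'$, $R_{\le k}=R_k+R_{k-2}+\cdots$ and $R=\sum_kR_k\subset G$. The space $W_{k-2}\subset W_k'$ is nonsingular, so $R_k$ is orthogonal to it and meets it trivially. Since $R_{\le k-2}\subset W_{k-2}$, the sum $R$ is direct and isotropic. Also $W_k$ is orthogonal to $R_j$ for all $j>k$.

By (F2) the maps $W_k\to R_k^*$ and $W_{k-2}\to R_{\le k-2}^*$ are onto. The first vanishes on $W_k'$. The second shows that every vector of $W_k\cap R_k^\perp$ is congruent modulo $W_{k-2}$ to a vector of $R^\perp$. So for each $k$ we can choose vectors of weight $k$ of the following four kinds:
\begin{itemize}
\item $c_k$ vectors $\bx\in N'$ whose leading terms form a basis of $R_k$;
\item $a_k$ vectors $\ba\in N'$ whose leading terms lie in $R^\perp$ and complete these $\bar\bx$ to a basis of $W_k'/W_{k-2}$;
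\item $c_k$ vectors $\by\in N$ whose leading terms are dual to these $\bar\bx$;
\item $b_k$ vectors $\bb\in N$ whose leading terms lie in $R^\perp$ and complete these $\bar\by$ to a basis of $W_k/W_k'$.
\end{itemize}
By Lemma \ref{lift}(2) we can change the $\bx$ by elements of $\vpi N\subset N'$, keeping their leading terms, so that $Q$ vanishes on the span of all of them. By Lemma \ref{adapted}(2), the $\ba,\bx,\by,\bb$ form a basis of $N$, and the $\ba,\bx,\vpi\by,\vpi\bb$ form a basis of $N'$. So the $\ba,\bx,\pi\by,\pi\bb$ form a basis of $\tilde N$.

Next we define a weight over $F(\pi)$, whose normalized valuation is $r\cdot\ord$. On the basis $\ba,\bx,\by,\bb$ put
\[
\tilde w=rw+\delta,\qquad\delta(\bx)=1,\quad\delta(\by)=-1,\quad\delta(\ba)=\delta(\bb)=0.
\]
The first condition in \eqref{gk} holds since $Q(\bx)=0$. For basis vectors $z,z'$, the second is clear if $\delta(z)+\delta(z')\le0$. If this sum is $1$, then the leading terms are orthogonal, so $2\ord(z,z')\ge w(z)+w(z')+1$. If it is $2$, then $(z,z')=0$. Thus $\tilde w$ is a weight. The pairing of the new leading terms of $z$ and $z'$ equals that of the old ones if $\delta(z)+\delta(z')=0$, and is zero if this sum is negative. Likewise the value of $Q$ on the leading term is unchanged for $\ba$ and $\bb$, and becomes zero for $\by$.

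It remains to compute $\gr_j\tilde N$ for $\tilde w$. For $\ba,\bx,\by,\bb$ of $w$-weight $l$, the vectors $\ba,\bx,\pi\by,\pi\bb$ have $\tilde w$-weights $rl$, $rl+1$, $rl+1$, $rl+2$. Let $k$ be the largest integer with $k\equiv j\pmod2$ and $rk\le j$. Let $D\subset G$ be spanned by the $\bar\ba$ of weights $k,k-2,\dots$, the $\bar\bb$ of weights $k-2,k-4,\dots$, and, if $j>rk$, also the $\bar\bb$ of weight $k$. The leading terms of the $\ba$ and $\pi\bb$ in $\gr_j\tilde N$ span a copy of $D$. Those of the $\pi\by$ span an isotropic subspace orthogonal to this copy, and they pair with those of the $\bx$ by a unitriangular matrix. By (F2), $\gr_j\tilde N$ is the orthogonal sum of $D$ and hyperbolic planes.

If $j>rk$, then (F2) applied to $R_{\le k}$ shows that $W_k$ is also the orthogonal sum of $D$ and hyperbolic planes. If $j=rk$, then (F2) applied to $R_{\le k-2}$ shows the same for $W_k'/R_k$. Hence $\gr_j\tilde N$ is nonsingular, and its anisotropic part has dimension $v_k$ or $v_k'$ respectively. So $\tilde w$ is the canonical weight of $\tilde N$, and the assertions follow from Proposition \ref{dict}.
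\end{proof}

We return to $N'=M\oplus-\vpi L$.

\begin{definition}\label{def:LS}
Choose a complement $E_k$ of $\cF^{k+1}$ in $\cF^k$ for each $k\ge0$. For a set $S\subset\ZZ_{\ge0}$, let $L_S\subset L$ be the inverse image of $\sum_{k\in S}E_k\subset L/\vpi L$. We write $L_\ev$ for $L_S$ when $S$ is the set of even integers.
\end{definition}

Concretely, $\cF^k$ is spanned by the images of the vectors $e_i$ with $\ell_i\ge k$ in an optimal basis of $M\oplus -L$.

\begin{corollary}\label{data}
Each of the data (1) and (2) of Theorem \ref{main} determines $\cI(L,M)$ and is determined by it. If $p$ is odd, the same holds for (2) without its middle datum.
\end{corollary}

\begin{proof}
For $r=3$ we have $\tilde N=M_K\oplus-\pi L_K$. The coefficients of $t^{3k},t^{3k+1},t^{3k+2}$ in $P(\tilde N)$ are $a_k,2c_k,b_k$, and Proposition \ref{edge} also gives $v_k$ and $v_k'$. Conversely, the last paragraph of its proof expresses every $v_j(\tilde N)$ by $\cI(L,M)$. This settles (1).

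The space $\gr_k(M\oplus -L_S)$ is $W_k$ for $k\in S$ and $W_k'$ for $k\notin S$. We apply Proposition \ref{edge} to this lattice with $r=1$. It shows that $v_k(M\oplus -L_S)$ is $v_k$ or $v_k'$ respectively, and that
\begin{equation}\label{PS}
P(M\oplus -L_S)=P(N)+\sum_{k\notin S}t^k\big((t^2-1)b_k+2(t-1)c_k\big).
\end{equation}
So $\cI(L,M)$ determines $\EGK(M\oplus -L_S)$, whatever the choice of the $E_k$.

Conversely, \eqref{PS} shows that the sum of the entries of $\GK(M\oplus -L_S)$ exceeds that of $\GK(N)$ by $2\dim L/L_S$. Hence the multiset (2) determines the ordered triple. The outer data give $v_k$ and $v_k'$. The difference $P(M\oplus -L_\ev)-P(N)$ is the sum in \eqref{PS} over odd $k$. Its terms of even degree give the $c_k$ with $k$ odd, and division of the rest by $t^2-1$ then gives the $b_k$ with $k$ odd. In the same way $P(N')-P(M\oplus -L_\ev)$ gives $c_k$ and $b_k$ for even $k$. Finally \eqref{PN} gives $a_k$.

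If $p$ is odd, then all $c_k$ vanish and $P(N')-P(N)=(t^2-1)\sum b_kt^k$, so the middle datum is not needed.
\end{proof}

\begin{remark}
One can avoid all choices at the cost of using more lattices. The lattices $L_{\{k,k+1,\dots\}}$ are the inverse images of the $\cF^k$, and at most $n+1$ of them are distinct. By \eqref{PS}, the polynomials of two consecutive distinct members differ by $(t-1)t^k(b_k+2c_k+b_kt)$ with $b_k+2c_k>0$. This difference determines $k$, $b_k$ and $c_k$. So the corresponding lattices $M\oplus -L_S$ also solve Problem \ref{prob}.
\end{remark}

\subsection{Description of $\cI(L,M)$ by local densities}
We call the function (3) of Theorem \ref{main} the \emph{stable density} of $(L,M)$.

\begin{lemma}\label{signs}
The stable density determines $v_k$ for all $k\ge0$.
\end{lemma}

\begin{proof}
Let $\psi$ be a character of $F$ which is trivial on $\fo$ but not on $\fp^{-1}$. For $\Theta\in\Sym_n(F)/\Sym_n(\fo)$, let $\rho(\Theta)$ be the partition $(\rho_i)$ such that the non-integral elementary divisors of $\Theta$ are the $\vpi^{-\rho_i}$. Put
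\[
\alpha_\rho(L,M)=\sum_{\rho(\Theta)=\rho}\int_{\mathrm M_{m,n}(\fo)}\psi\big(\mathrm{tr}\,\Theta(\Gamma_M[x]-\Gamma_L)\big)\,dx.
\]
By orthogonality of characters, the $h$-th term in the definition of $\alpha(L,M)$ is the sum of the $\alpha_\rho(L,M)$ over all $\rho$ with parts at most $h$. Adding $H_j$ to $M$ multiplies the integral by
\[
\int_{\fo^n\times\fo^n}\psi(\vpi^j\,{}^tx\Theta y)\,dx\,dy=q^{-|\rho|_j},\qquad|\rho|_j=\sum_i\max(\rho_i-j,0).
\]
At most $q^{hn(n+1)/2}$ classes $\Theta$ have $|\rho(\Theta)|_0=h$. So for $Y=\bigoplus_jH_j^{y_j}$ with $y_0>n(n+1)/2$, we have the absolutely convergent expansion
\[
\alpha(L,M\oplus Y)=\sum_\rho\alpha_\rho(L,M)\,q^{-\sum_jy_j|\rho|_j}.
\]
This is a power series in $q^{-y_0}$, so its values for large $y_0$ determine its coefficients. Each coefficient is a finite linear combination of characters of $(y_1,y_2,\dots)$. These characters are distinct, since the numbers $|\rho|_j$ determine $\rho$, and hence they are linearly independent. Thus the stable density determines every $\alpha_\rho(L,M)$. For the same reason it determines every $\alpha_\rho(L\oplus X,M)$ with $X$ hyperbolic.

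Take the partition with the single part $k+1$. For such $\Theta$ we have $\vpi^{k+1}\Theta\equiv l\,{}^tl'\pmod{\fp^{k+1}}$ with primitive columns $l,l'$. Symmetry forces $l'\equiv yl$ for a unit $y$. Each $\Theta$ comes from $\#(\fo/\fp^{k+1})^\times$ pairs $(y,l)$ modulo $\fp^{k+1}$, and $xl$ is uniformly distributed in $M$. Therefore
\begin{equation}\label{rankone}
\alpha_{(k+1)}(L,M)=q^{(k+1)n}\int_{N\setminus N'}f(Q(z))\,dz,
\end{equation}
where $f(a)$ is the mean of $\psi(\vpi^{-k-1}ya)$ over $y\in\fo^\times$. Thus $f(a)$ is $1$, $-1/(q-1)$ or $0$ according as $\ord a>k$, $\ord a=k$ or $\ord a<k$.

We compute the integral of $f\circ Q$ over all of $N$. Let $w(z)=j<k$. On the coset $z+\vpi N^{(j-1)}$, either $\ord Q=j$ throughout, or $Q$ is uniformly distributed in $\fp^{j+1}$ by Lemma \ref{lift}(2). In both cases the coset contributes $0$. The form on $W_k$ has $q^{d_k-1}+(1-v_k)(q-1)q^{d_k/2-1}$ zeros. So
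\[
\int_Nf(Q(z))\,dz=(1-v_k)\,q^{-d_k/2}\vol N^{(k)}.
\]
Now add $H_{k+1}^s$ to $L$. This leaves the last integral unchanged, while $\vol N'=q^{-n-2s}$ tends to $0$. By \eqref{rankone},
\[
\lim_{s\to\infty}q^{-2s(k+1)}\alpha_{(k+1)}(L\oplus H_{k+1}^s,M)
\]
is a positive multiple of $1-v_k\in\{1,0,-1\}$. Its sign determines $v_k$.
\end{proof}

\begin{proposition}\label{converse}
The stable density determines $\cI(L,M)$.
\end{proposition}

\begin{proof}
Take two pairs with the same stable density. Adding $H_k$ to $M$ raises $\sigma_j$ by $1$ for $j\ge k$, and adding it to $L$ lowers $\sigma_j$ by $1$ for $j\ge k$. The $\sigma_j$ with $j<k$ do not change. The sequence $(\sigma_j)$ is eventually constant, so adding suitable hyperbolic lattices $X,Y$ makes the first pair tight. Its density is then positive, and so is that of the second pair enlarged by $X,Y$. By Proposition \ref{tight}(1), each $\sigma_j$ of the second pair is at least that of the first. By symmetry they are equal. So $X,Y$ make both pairs tight. By Lemma \ref{basic}(2), it suffices to recover $\cI(L,M)$ from the stable density when $(L,M)$ is tight.

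The $v_k$ are known by Lemma \ref{signs}. Fix $k$, and let $\alpha(s)$ be the density of the tight pair $(L\oplus H_k^s,M\oplus H_k^s)$. In the formula of Proposition \ref{tight}(2), passing to this pair adds $s$ to $r_k$, adds $2s$ to $n_j$ for $j\le k$, and changes nothing else. Hence
\[
q^{-4ks}\,\frac{\alpha(s+1)}{\alpha(s)}=q^{\sum_{j=1}^k(2n_j+3-2v_{j-1})}\,(1-q^{-r_k-1}q^{-s})(1+q^{-r_k-v_k'}q^{-s}).
\]
The right side is a quadratic polynomial in $q^{-s}$, and it is determined by the stable density. Its positive root gives $r_k$, and its negative root then gives $v_k'$. So we know $b_k=2r_k+v_k'-v_k$. As $k$ varies, the constant terms give $n_j$, and hence $\lambda_j$ and $c_j=\lambda_j-b_j$, for all $j\ge1$. We have $c_0=0$ by Lemma \ref{basic}(1). Finally $\iota_k-\iota_{k-2}=b_k+c_k$ gives $d_k=2\iota_k+v_k$, and hence $a_k$.
\end{proof}

\subsection{A single lattice and truncated EGK}\label{ss:trunc}
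Let $M=L$. For $i\ge-e$ put
\[
A_i=L\cap\vpi^iL^\sharp=\{x\in L\mid(x,L)\subset\fp^{i+e}\},\qquad B_i=\{x\in A_i\mid Q(x)\in\fp^{i+e}\}.
\]
Let $\bar V_i$ be the quotient of $(B_i/\vpi B_i,\vpi^{-i-e}Q)$ by its radical. The polar form of the lattice $(A_i,\vpi^{-i}Q)$ takes values in $\fp^e$. So \eqref{rec} shows that its canonical filtration is $\{x\in A_i\mid\vpi^{-i}Q(x)\in\fp^j\}$ in the degrees $0\le j\le e$. In particular
\begin{equation}\label{Vbar}
\bar V_i=W_e(A_i,\vpi^{-i}Q).
\end{equation}

\begin{proposition}\label{diag}
The pair $(L,L)$ is tight. For all $k\ge0$ we have $v_k\le1$, and $\bar V_{k-e}$ has type $(r_k,v_k',0)$.
\end{proposition}

\begin{proof}
Write $[x,l]$ for the element of $N=L\oplus -L$ with components $x+l$ and $l$. Then
\[
Q([x,l])=Q(x)+(x,l),\qquad([x,l],[x',l'])=(x,x')+(x,l')+(x',l),
\]
and $[x,l]\in N'$ if and only if $l\in\vpi L$. The form vanishes on the diagonal $\Delta=[0,L]$. Let $z_1,\dots,z_n$ be an adapted basis of $\Delta$ with weights $k_i$. Put $U_k=\gr_k\Delta$, an isotropic subspace of $W_k$. For $z=[x,l]$ we have $(z,\Delta)=(x,L)$.

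Let $z\in N^{(k)}$ represent a class in $W_k\cap U_k^\perp$. By Lemma \ref{lift}(1) we can change $z$ by an element of $N^{(k+1)}$ so that $(z,z_i)=0$ whenever $k_i\le k$. The other $(z,z_i)$ lie in $\fp^{k+1}$ by \eqref{ineq}. So $z=[x,l]$ with $(x,L)\subset\fp^{k+1}$. Any two such vectors pair into $\fp^{k+1}$. Hence the nonsingular space $(W_k\cap U_k^\perp)/U_k$ has zero polar form, and so has dimension at most $1$. This gives $v_k\le1$ and $\dim U_k=\iota_k$.

Now let $z\in N^{(k)}$ represent a class in $W_k\cap U_{k-2}^\perp$. By Lemma \ref{lift}(1) we can change $z$ by an element of $\vpi N^{(k-1)}\subset N^{(k+1)}\cap N'$ so that $(z,z_i)=0$ whenever $k_i<k$. Then $z=[x,l]$ with $(x,L)\subset\fp^k$, and $Q(x)=Q(z)-(x,l)\in\fp^k$. We have shown:
\begin{itemize}
\item[$(*)$] every class in $W_k\cap U_{k-2}^\perp$ has a representative $[x,l]$ with $x\in B_{k-e}$, and we can take $l\in\vpi L$ if the class lies in $W_k'$.
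\end{itemize}
For $x\in B_{k-e}$, the vector $[x,0]$ pairs with $N$ into $\fp^k$ and has $Q$-value in $\fp^k$. So it lies in $N^{(k)}$ by \eqref{rec}, and it clearly lies in $N'$. Writing $[x,l]=[x,0]+[0,l]$ in $(*)$, we get $W_k\cap U_{k-2}^\perp\subset W_k'+U_k$. Since $W_{k-2}\to U_{k-2}^*$ is onto, we also have $W_k=W_{k-2}+(W_k\cap U_{k-2}^\perp)$. Thus $W_k=W_k'+U_k$, and $\lambda_k\le\dim U_k/U_{k-2}=\iota_k-\iota_{k-2}$. Both sides sum to $n$ over $k$. So equality holds, and the pair is tight.

Finally, $x\mapsto[x,0]$ induces a linear map $B_{k-e}/\vpi B_{k-e}\to W_k'\cap U_{k-2}^\perp$ which preserves the forms. Indeed, $U_{k-2}\subset W_k$ is represented by elements of $\vpi N$, and these pair with $[x,0]$ into $\fp^{k+1}$. In the other direction, choose representatives $[x,l]$ as in $(*)$ for a basis of $W_k'\cap U_{k-2}^\perp$, and send each basis vector to its $x$. This linear map also preserves the forms, because $Q([x,l])\equiv Q(x)\pmod{\fp^{k+1}}$ for all $x\in B_{k-e}$ and $l\in\vpi L$. A form-preserving map is injective on nonsingular subspaces. So the quotients of the two spaces by their radicals embed in each other, and are isometric. By (F2), the quotient of $W_k'\cap U_{k-2}^\perp$ by its radical has type $(\iota_k'-\iota_{k-2},v_k',0)$.
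\end{proof}

\subsection{Final results}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{data}, each of (1) and (2) is equivalent to $\cI(L,M)$, and the middle datum is superfluous for odd $p$. By Lemma \ref{basic}(2) and Theorem \ref{formula}, $\cI(L,M)$ determines (3). The converse is Proposition \ref{converse}.

It remains to give a counterexample when $p=2$, so that $e\ge1$. Put
\[
L=M=\langle1,-1,\vpi,-\vpi\rangle,\qquad L_1=\langle1,\vpi\rangle\oplus H_e,\qquad M_1=\langle1,\vpi\rangle\oplus H_{e+1}.
\]
Then $\alpha(L,M)>0$. On the other hand $\alpha(L_1,M_1)=0$, since the ranks are equal and the determinant of $L_1$ has smaller order than that of $M_1$. We show that $M\oplus-\vpi^jL$ and $M_1\oplus-\vpi^jL_1$ have the same extended GK datum for $j=0,1$. Put $\theta=\vpi^j$ and
\[
\Lambda=\langle1,-1,\theta^2,-\theta^2\rangle,\qquad\Lambda_1=\langle1,-\theta^2\rangle\oplus H_{e+j}.
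\]
The two lattices in question are $\Lambda\oplus(\Lambda,\vpi Q)$ and $\Lambda_1\oplus(\Lambda_1,\vpi Q)$.

Let $f_1,\dots,f_4$ be the diagonal basis of $\Lambda$. In the basis $f_1$, $f_1+f_2$, $\theta f_1+f_4$, $\theta(f_1+f_2)+f_3+f_4$, the form is
\[
x_1^2+2x_1x_2+2\theta(x_1x_3+x_2x_3+x_1x_4).
\]
The integers $(0,e+j,e+j,2e+2j)$ satisfy \eqref{gk} and so define a weight. The third leading term is isotropic, pairs nontrivially with the second, and is orthogonal to the others. The first and fourth vectors span $x_1^2+2\theta x_1x_4\cong\langle1,-\theta^2\rangle$, whose graded pieces are nonsingular and vanish in odd degrees. By (F2), Proposition \ref{dict} and \eqref{sum}, we get $W_k(\Lambda)\cong W_k(\Lambda_1)$ for all $k$, and this space has even dimension for odd $k$. By (F4) and \eqref{sum}, both lattices in question have $k$-th residue space $W_k(\Lambda)\oplus W_{k-1}(\Lambda)$. So their extended GK data agree.
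\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
By Proposition \ref{dict}, $d_k$ is the number of entries of $\GK(L\oplus -L)$ in $\{k,k-2,\dots\}$. By Proposition \ref{diag},
\[
v_k=d_k-2\lfloor d_k/2\rfloor,\qquad\lambda_k=\lfloor d_k/2\rfloor-\lfloor d_{k-2}/2\rfloor.
\]
So $\GK(L\oplus -L)$ determines $v_k$, $\lambda_k$ and $n_k=\sum_{j\ge k}\lambda_j$. Proposition \ref{tight}(2) reads
\begin{equation}\label{beta}
\alpha(L,L)=\prod_{k\ge0}2^{-v_k}\,q^{\binom{n_{k+1}+1}2-v_kn_{k+1}}\,\omega(r_k,v_k').
\end{equation}
It remains to determine $r_k$ and $v_k'$.

In case (1), Proposition \ref{edge} with $r=1$ gives $v_k'=v_k(L\oplus-\vpi L)$ and
\[
P(L\oplus-\vpi L)-P(L\oplus -L)=2(t-1)\sum_k\lambda_kt^k+(t-1)^2\sum_kb_kt^k.
\]
This determines $b_k$, and hence $r_k=(b_k+v_k-v_k')/2$.

In case (2), the datum $\EGK(L\cap\vpi^{k-e}L^\sharp)^{\le e}$ determines the type of $\bar V_{k-e}$, by \eqref{Vbar} and Proposition \ref{dict}(3). This type is $(r_k,v_k',0)$ by Proposition \ref{diag}.

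For the last assertion, let $L$ be either $H_0$ or the ring of integers of the unramified quadratic extension of $F$ with its norm form. In both cases $\GK(L\oplus -L)=(0,0,0,0)$. The form $\vpi^{-i}Q$ on $L\cap\vpi^iL^\sharp$ takes values in $\fp^e$ for every $i$, so all truncations at level $e-1$ are empty. But \eqref{beta} gives $\beta(L)=1-q^{-1}$ in the first case and $\beta(L)=1+q^{-1}$ in the second.
\end{proof}

\begin{remark}
The last two lattices also have the same invariant $\GK(L)=(0,0)$. So the signs are needed even for odd $p$, and the last remark of \cite[Section 4]{Cho} should be read with $\EGK(L)$ in place of $\GK(L)$.
\end{remark}

\begin{remark}
Let $e=1$, and let $L=\bigoplus L_i$ be a Jordan splitting with $L_i$ zero or of scale $\fp^i$. If $L_i=0$, then $\bar V_i$ has zero polar form. It is a line if $L_{i-1}$ or $L_{i+1}$ is nonzero with norm equal to its scale, and it is zero otherwise. A nonzero $L_j$ has this property exactly when $0$ occurs in $\GK(L\cap\vpi^jL^\sharp)$. So only the indices with $L_i\ne0$ are needed in Theorem \ref{single}(2), and we recover \cite[Theorem 1.2]{Cho}.
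\end{remark}

\begin{remark}
A closed formula for $\beta(L)$ over every dyadic field was obtained earlier in \cite[Theorem 1.2]{CLL}. The new feature of \eqref{beta} is that everything except the factors $\omega(r_k,v_k')$ is read off from $\GK(L\oplus -L)$, and that one more datum gives these factors.

For example, the two lattices of \cite[Example A.1]{Cho} have $e=5$ and forms $x^2+\vpi^3xy+u\vpi^{2f+1}y^2$, with $u$ a unit and $f=2$ or $f=1$. Both have $\GK(L\oplus -L)=(0,3,3,6)$. The space $\bar V_{6-e}$ is a line in both cases, while $\bar V_{3-e}$ is zero for $f=2$ and a line for $f=1$. So $\GK(L\oplus-\vpi L)$ is $(0,4,4,8)$ and $(0,3,5,8)$ respectively. Formula \eqref{beta} gives $\beta(L)=q^7$ and $2q^7$, the values found by Ikeda and Katsurada.
\end{remark}

\end{document}
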